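\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Localisation and free actions]{Localisation and free actions in equivariant Seiberg--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Baraglia's localisation theorem for equivariant Seiberg--Witten invariants and of his congruence for free actions. The localisation theorem is obtained, in cohomology and $K$-theory at once, from a B\'ezout identity between Euler classes. The general localisation theorems of equivariant topology are not used. The congruence is proved independently, by counting the zeros of an invariant section one orbit at a time. The count needs neither $K$-theory nor obstruction theory, works in every non-negative expected dimension, and yields all the congruences of the Burnside ring.
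\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the localisation theorem of Baraglia \cite{bar}. This theorem expresses the equivariant Seiberg--Witten invariants of a finite group action in terms of the invariant solutions of the equations. Among the many results of \cite{bar} we regard it as the main one, since the congruence for free actions, the constraint on smooth actions and the formula for $\Z_p$-actions \cite[Theorems 1.4, 1.7, 1.9]{bar} are all deduced from it. We also give a direct, elementary proof of the congruence. The other topics of \cite{bar}, such as K\"ahler actions and gluing, are not treated here.

Let $X$ be a closed, connected, oriented, smooth $4$-manifold with $b_1(X)=0$. Let a finite group $G$ act smoothly on $X$, preserving the orientation, the isomorphism class of a spin$^c$-structure $\s$, and a non-zero vector $\phi\in H^+=H^+(X)$. All invariants are taken in the chamber of $\phi$. The spinor bundles carry an action of a central extension
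\[
1\to S^1\to G_\s\to G\to 1 .
\]
The Dirac index $D$ is a virtual representation of $G_\s$. If $d$ is its rank, the expected dimension of the moduli space is $d(X,\s)=2d-b_+(X)-1$.

A finite-dimensional approximation $f$ of the equations determines a cohomological invariant $SW_{G,f}$ and a $K$-theoretic invariant $SW^K_{G,f}$, recalled in Section \ref{sec:inv}. A {\em splitting} of a subgroup $H\subseteq G$ is a homomorphism $s:H\to G_\s$ lifting the inclusion. We write $W_s$ for the $s(H)$-fixed part of a representation $W$, and $f_s$ for the restriction of $f$ to the $s(H)$-fixed points. The invariants of $f_s$ are the {\em reduced} invariants.

\subsection{Motivation and earlier work}

The proof of the localisation theorem in \cite[\textsection 6.1, \textsection 6.2]{bar} applies the general localisation theorems of equivariant cohomology and $K$-theory to a projective space. For each theory a separate nilpotence argument shows that the Euler classes of the normal bundles are invertible. We replace all of this by one observation: these Euler classes generate the unit ideal of the localised coefficient ring. A relation expressing this supplies both their inverses and the sum over fixed components.

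We work with the integral formula for the invariants due to Baraglia and Konno \cite{bk}. The restriction of Thom classes in our Lemma \ref{lem:cut} is the same naturality argument as in \cite[Lemma 6.4]{bar}. The link between localisation on projective spaces and Lagrange interpolation, of which our B\'ezout identity is a form, is classical; compare \cite{gk}.

For free actions of prime order, congruences between the invariants of $X$ and $X/G$ are due to Ruan--Wang \cite{rw}, Nakamura \cite{na1,na2} and Szymik \cite{szy}. For general groups we know only the two arguments in \cite{bar}. One uses Petrie's obstruction theory and requires $|G|$ to be odd, in order to control signs. The other uses $K$-theoretic localisation. Both are carried out for $d(X,\s)=0$, although the result is stated for $d(X,\s)\ge0$.

We return to the orbit counting of Nakamura \cite{na2}, who regards the monopole map as a section of a vector bundle and also suggests cutting down in positive dimension. Two points make this work for every finite group. First, after cutting down by a suitable representation of $G_\s$, a generic invariant section is transverse to zero. Second, the signs need not agree on the different fixed point sets, because at each zero they form a character of the stabiliser, up to an overall sign. For vector fields, such transversality and counting statements belong to equivariant Poincar\'e--Hopf theory \cite{lr}. The signs that occur are the standard units of the Burnside ring \cite[Chapter 5]{die}.

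\subsection{Main results}

We write $e$ and $e^K$ for equivariant Euler classes in cohomology and $K$-theory, and $\chi(W,g)$ for the character of $W$ at $g$. For a $G$-module $A$, its twist by the orientation character of $H^+$ is $A_w$.

\noindent{\bf Localisation.} The following is \cite[Theorems 1.5 and 1.6]{bar}, in the more general form \cite[Theorems 6.5 and 6.7]{bar} which allows any abstract monopole map.

\begin{theorem}\label{thm:loc}
Let $f$ be a $G$-monopole map with a chamber $\phi$. Below, $s$ runs over the splittings of $H$ and $N=H^+/(H^+)^H$.
\begin{itemize}
\item[(1)] Let $G$ be cyclic of prime power order $n=p^k$, let $H$ be its subgroup of order $p$, and write $H^*_G(pt;\Z)=\Z[v]/(nv)$. For all $\theta\in H^*_{G_\s}(pt;A)$,
\[
SW_{G,f}(\theta)=\sum_s SW_{G,f_s}\big(e(N)\,e(D/D_s)^{-1}\,\theta\big)
\quad\text{in } v^{-1}H^*_G(pt;A_w).
\]
\item[(2)] Let $G$ be any finite group, and let $H^+$ be $K$-oriented by an invariant complex structure on $\R\oplus H^+$. Let $g\in G$ and $H=\langle g\rangle$. For all $\theta\in R(G_\s)$,
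\[
\chi\big(SW^K_{G,f}(\theta),g\big)=\chi\big(e^K(N),g\big)\sum_s\chi\big(SW^K_{H,f_s}(e^K(D/D_s)^{-1}\theta),g\big).
\]
\end{itemize}
\end{theorem}

The inverse Euler classes have the same meaning as in \cite{bar}. It is recalled in Section \ref{sec:loc}, where we also prove that they exist.

\noindent{\bf Free actions.} When $G$ acts freely and $H\subseteq G$, set
\[
sw(H)=\sum_{\s'}SW(X/H,\s'),
\]
where $\s'$ runs over the isomorphism classes of spin$^c$-structures on $X/H$ that pull back to $\s$. The next theorem is \cite[Theorem 1.4]{bar}, with the choice of orientations made explicit as in \cite[Theorem 6.8]{bar}. That choice presupposes that $b_+(X/G)$ is odd.

\begin{theorem}\label{thm:free}
Suppose that $G$ acts freely and $d(X,\s)\ge0$. Fix an invariant complex structure on $C=\R\oplus H^+(X)$ such that $C\cong\C[G]^l$ for some $l$. Give each $\R\oplus H^+(X/H)=C^H$ its complex orientation. Then
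\[
\sum_{g\in G}sw(\langle g\rangle)\equiv0\pmod{|G|}.
\]
\end{theorem}

The same count shows that $sw$ comes from the Burnside ring. Let $\mu$ be the M\"obius function of the lattice of subgroups of $G$. For groups of odd order, the last assertion below appears in \cite[Theorem 5.17]{bar}.

\begin{proposition}\label{prop:burn}
In the setting of Theorem \ref{thm:free} there are finite $G$-sets $P,Q$ with $sw(H)=|P^H|-|Q^H|$ for all $H\subseteq G$. In particular, $|G|$ divides $\sum_H\mu(1,H)\,sw(H)$.
\end{proposition}

\subsection{Structure of the paper}

Section \ref{sec:inv} recalls the definitions. Theorem \ref{thm:loc} is proved in Section \ref{sec:loc}. Section \ref{sec:free}, which does not depend on Section \ref{sec:loc}, proves Theorem \ref{thm:free} and Proposition \ref{prop:burn}.

\subsection{Orientation conventions}

Let $h_G$ denote either Borel cohomology or equivariant $K$-theory, and from now on write $e$ for the Euler class in either theory. Complex bundles have their canonical orientations, so that for a line bundle $e(L)$ is $c_1(L)$ or $1-L^{-1}$ respectively. In cohomology, the Thom and Euler classes of a real representation have coefficients in its orientation module. We use the order $H^+=(H^+)^H\oplus N$. In $K$-theory, the complex structure on $\R\oplus H^+$ preserves $\R\oplus(H^+)^H$ and $N$, so this is a sum of $K$-oriented representations.

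The push-forward of a compactly supported class $\alpha$ on a $G$-manifold $M$, oriented for the theory in question, is written $\int_M\alpha\in h_G(pt)$. It is a map of right $h_G(pt)$-modules. Suppose that a complex $G$-bundle $E\to M$ has an invariant section transverse to zero, with zero set $M_0$. Giving $M_0$ the induced orientation, we have
\begin{equation}\label{equ:pd}
\int_M\alpha\,e(E)=\int_{M_0}\alpha|_{M_0}.
\end{equation}
This is the projection formula, since the section pulls back the Thom class of $E$ to the Thom class of the normal bundle of $M_0$.

\section{Equivariant Seiberg--Witten invariants}\label{sec:inv}

A {\em $G$-monopole map} is a based $G_\s$-equivariant map of one-point compactifications
\[
f:S^{V\oplus U}\to S^{V'\oplus U\oplus H^+}
\]
which restricts to the inclusion on $U$. Here $V,V'$ are complex representations of $G_\s$ on which $S^1$ acts with weight one, and $U,H^+$ are real representations of $G$. We set $D=V-V'$. A chamber is represented by a non-zero $\phi\in(H^+)^G$. The Seiberg--Witten equations of $(X,\s)$ give such a map \cite{bf,szy}. The invariants are stable under suspension, so we replace $U$ by $U\oplus U$ and assume that $U$ is complex.

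The circle acts freely on the complement of $S^U$ in $S^{V\oplus U}$, with quotient
\[
M=\big((V\setminus0)\times U\big)/S^1=\R\times U\times\PP(V).
\]
Each representation $W$ of $G_\s$ gives an associated $G$-bundle $\underline W$ on $\PP(V)$, and hence on $M$. Likewise, we regard classes in $h_{G_\s}(pt)$ as classes on $\PP(V)$ and $M$ through the map $h_{G_\s}(pt)\to h_{G_\s}(S(V))=h_G(\PP(V))$. This sends $e(W)$ to $e(\underline W)$.

Let $\tau^\phi$ be the Thom class of $V'\oplus U\oplus H^+$, translated so as to be supported at $\phi$. The set $f^{-1}(\phi)$ is compact and misses $S^U$, so $\alpha_f=f^*\tau^\phi$ is a compactly supported equivariant class on $M$. In either theory, the invariant is
\begin{equation}\label{equ:def}
SW_{G,f}(\theta)=\int_M\alpha_f\,\theta .
\end{equation}
In \cite[\textsection 2.2, \textsection 2.3]{bar} this integral is taken in two steps. Integration of $\alpha_f$ over $\R\times U$ gives the class called $\eta^\phi$ there, and $\eta^\phi\theta$ is then integrated over $\PP(V)$. Note that \eqref{equ:def} makes sense for every $\theta\in h_G(\PP(V))$, and commutes with restriction to subgroups.

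For a splitting $s$ of $H$, the reduced map is
\[
f_s:S^{V_s\oplus U^H}\to S^{V'_s\oplus U^H\oplus(H^+)^H}.
\]
It has $\phi$ as a chamber, and its invariants are integrals over
\[
M_s=\R\times U^H\times\PP(V_s)\subseteq M.
\]
Suppose a line $L\subseteq V$ is fixed by $H$ as a point of $\PP(V)$. The preimage of $H$ in $G_\s$ acts on $L$ by a character which is the identity on $S^1$, and the kernel of this character is the image of a splitting. So $L$ lies in $V_s$ for exactly one $s$. It follows that $M^H$ is the disjoint union of the $M_s$.

\section{Localisation}\label{sec:loc}

We prove both parts of Theorem \ref{thm:loc} together. In part (2) we may restrict to $\langle g\rangle$ and assume $G=H$. Thus in both cases $G$ is cyclic and $G_\s\cong S^1\times G$ is abelian. Hence each $f_s$ is a $G$-monopole map, and $V$ is a sum of invariant lines, so that $V=\bigoplus_sV_s$.

In case (1) let $S=\{1,v,v^2,\dots\}$. In case (2) let $S=\{W\in R(G)\mid\chi(W,g)\ne0\}$. The invariants extend by linearity when $S$ is inverted. Let $\mathcal R$ be the commutative ring $S^{-1}H^*_{G_\s}(pt;\Z)$ or $S^{-1}R(G_\s)$ respectively. Then:
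\begin{equation}\label{equ:unit}
\text{if $\lambda:G\to S^1$ is non-trivial on $H$, then $e(\lambda)$ is a unit of $\mathcal R$.}
\end{equation}
Indeed, in case (1) we have $e(\lambda)=jv$ with $p\nmid j$, and $p^k=0$ in $\mathcal R$. In case (2) we have $\chi(e(\lambda),g)=1-\lambda(g)^{-1}\ne0$.

\begin{lemma}\label{lem:bez}
There are $c_s\in\mathcal R$ with $\sum_se(V/V_s)\,c_s=1$. In $S^{-1}h_G(\PP(V_s))$, the class $c_s$ is the inverse of $e(V/V_s)$.
\end{lemma}

\begin{proof}
Suppose a maximal ideal of $\mathcal R$ contains every $e(V/V_s)$. These classes are products of Euler classes of lines, so the ideal contains $e(L)$ for an invariant line $L$ in some $V_t$. As it contains $e(V/V_t)$, it also contains $e(L')$ for an invariant line $L'\subseteq V_{t'}$ with $t'\ne t$. Now $\lambda=L\otimes(L')^{-1}$ is a character of $G$ which is non-trivial on $H$. The difference $e(L)-e(L')$ equals $e(\lambda)$ in cohomology and $(L')^{-1}e(\lambda)$ in $K$-theory. It is a unit by \eqref{equ:unit}, a contradiction. So the $c_s$ exist.

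Over $\PP(V_s)$ the tautological section of $\underline{V_s}$ has no zeros, so $e(V_s)=0$ there. Since $e(V_s)$ divides $e(V/V_t)$ for $t\ne s$, the relation restricts to $e(V/V_s)\,c_s=1$.
\end{proof}

In Theorem \ref{thm:loc}, $e(D/D_s)^{-1}$ means $e(V'/V'_s)\,e(V/V_s)^{-1}\in S^{-1}h_G(\PP(V_s))$. By the lemma, this class exists and equals $e(V'/V'_s)\,c_s$.

\begin{lemma}\label{lem:cut}
For every $\theta\in S^{-1}h_{G_\s}(pt)$, with any coefficients in case (1),
\[
SW_{G,f}\big(e(V/V_s)\,\theta\big)=SW_{G,f_s}\big(e(N)\,e(V'/V'_s)\,\theta\big).
\]
\end{lemma}

\begin{proof}
Set $u=e(U/U^H)$, which is a unit by \eqref{equ:unit}. The linear projection $V\oplus U\to V/V_s\oplus U/U^H$ defines an invariant section of the associated bundle on $M$. This section is transverse to zero and vanishes exactly on $M_s$. By \eqref{equ:pd},
\[
\int_M\alpha_f\,e(V/V_s)\,u\,\theta=\int_{M_s}\alpha_f|_{M_s}\,\theta .
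\]
The Thom class of a representation restricts on a subrepresentation to the Thom class of the latter times the Euler class of the quotient. Since $f$ restricts to $f_s$, this gives
\[
\alpha_f|_{M_s}=\alpha_{f_s}\,e(N)\,e(V'/V'_s)\,u.
\]
No signs arise, because $V'$ and $U$ are complex. Now replace $\theta$ by $u^{-1}\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By the two lemmas,
\[
SW_{G,f}(\theta)=\sum_sSW_{G,f}\big(e(V/V_s)\,c_s\,\theta\big)
=\sum_sSW_{G,f_s}\big(e(N)\,e(D/D_s)^{-1}\theta\big).
\]
This is (1). For (2), take $e(N)\in R(G)$ outside the sum and apply the ring homomorphism $\chi(\,\cdot\,,g):S^{-1}R(G)\to\C$.
\end{proof}

\section{Free actions}\label{sec:free}

\subsection{Counting zeros of invariant sections}

Let $\Omega$ be a smooth $G$-manifold and $E\to\Omega$ a $G$-vector bundle. We write $G_z$ for the stabiliser of $z\in\Omega$.

\begin{lemma}\label{lem:tr}
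Suppose that $T_z\Omega\cong E_z$ as representations of $G_z$, for every $z$. Then each continuous invariant section $\sigma$ can be approximated, uniformly on compact sets, by smooth invariant sections with only non-degenerate zeros.
\end{lemma}

\begin{proof}
By smoothing and averaging we may assume that $\sigma$ is smooth. Fix an invariant connection $\nabla$ on $E$. There is a finite-dimensional space $\Lambda$ of smooth invariant sections such that
\begin{equation}\label{equ:jet}
\Lambda\to E_z^{G_z}\oplus \mathrm{Hom}_{\R}(T_z\Omega,E_z)^{G_z},\qquad\lambda\mapsto(\lambda(z),\nabla\lambda(z)),
\end{equation}
is onto for every $z$. To construct it, embed $\Omega$ in a Euclidean space and choose finitely many sections spanning every fibre of $E$. Take the span of their products with polynomials of degree less than $2|G|$. Using affine functions times $\prod_{z'\in Gz\setminus\{z\}}|y-z'|^2$, we find in this span a section with any given $1$-jet at $z$ and zero $1$-jet on the rest of the orbit. So we can take $\Lambda$ to be the image of this span under averaging over $G$.

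For a subgroup $J$, the set $\Omega_J=\{z\mid G_z=J\}$ is open in $\Omega^J$. It is a manifold whose dimension at $z$ is $\dim(T_z\Omega)^J=\dim E_z^J$. By \eqref{equ:jet},
\[
Z_J=\{(z,\lambda)\in\Omega_J\times\Lambda\mid(\sigma+\lambda)(z)=0\}
\]
is a bundle of affine spaces over $\Omega_J$, of total dimension $\dim\Lambda$. On the fibre over $z$, the derivative $\nabla(\sigma+\lambda)(z)$ takes every value in $\mathrm{Hom}_\R(T_z\Omega,E_z)^J$, again by \eqref{equ:jet}. One of these values is an isomorphism, so the determinant of the derivative is a non-zero polynomial on the fibre.

By Fubini's theorem, the closed set of pairs with singular derivative has measure zero in $Z_J$. Since $\dim Z_J=\dim\Lambda$, its projection to $\Lambda$ has measure zero. There are finitely many $J$, so $\sigma+\lambda$ has only non-degenerate zeros for almost all $\lambda\in\Lambda$.
\end{proof}

Now suppose that $\Omega$ is a complex manifold, that $E$ is a complex bundle, and that $G$ preserves both structures. Assume that
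\begin{equation}\label{equ:iso}
T_z\Omega\cong E_z\ \text{ as complex representations of $G_z$, for every $z\in\Omega$.}
\end{equation}
Let $\sigma$ be a continuous invariant section with compact zero set. For $H\subseteq G$ it restricts to a section $\sigma^H$ of $E^H\to\Omega^H$, and on each component the rank equals the dimension. Let $\nu(H)$ be the Euler number of $\sigma^H$, that is, the integral of the pullback of the Thom class. For non-degenerate zeros, this is their signed count.

\begin{proposition}\label{prop:count}
We have $\sum_{g\in G}\nu(\langle g\rangle)\equiv0\pmod{|G|}$.
\end{proposition}

\begin{proof}
Shrink $\Omega$ to a relatively compact invariant open neighbourhood of the zero set. A perturbation which is small on its closure creates no zeros on the boundary, and so changes none of the $\nu(H)$. By Lemma \ref{lem:tr} we may therefore assume that the zero set $Z$ is finite and non-degenerate.

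Let $z\in Z$, and identify $E_z$ with $T=T_z\Omega$ by \eqref{equ:iso}. The derivative of $\sigma$ at $z$ becomes a real automorphism of $T$ commuting with $G_z$. Let $T^-$ be the sum of its generalised eigenspaces with negative real eigenvalue. This is a real representation of $G_z$. For $H\subseteq G_z$, the sign of $z$ as a zero of $\sigma^H$ is the sign of the determinant of the derivative on $T^H$, namely
\begin{equation}\label{equ:sign}
\epsilon(z,H)=(-1)^{\dim(T^-)^H}.
\end{equation}
The eigenvalues of $g\in G_z$ other than $\pm1$ come in conjugate pairs of modulus one. Hence
\[
\epsilon(z,\langle g\rangle)=\det(-g|_{T^-})=(-1)^{\dim T^-}\det(g|_{T^-}).
\]
As $g\mapsto\det(g|_{T^-})$ is a homomorphism $G_z\to\{\pm1\}$, the inner sum in
\[
\sum_{g\in G}\nu(\langle g\rangle)=\sum_{z\in Z}\ \sum_{g\in G_z}\epsilon(z,\langle g\rangle)
\]
is $0$ or $\pm|G_z|$. It is constant along orbits, because $G$ preserves the complex orientations. So each orbit contributes $0$ or $\pm|G|$.
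\end{proof}

\subsection{The congruence}

Assume the hypotheses of Theorem \ref{thm:free}, and let $f$ be the monopole map of $(X,\s)$. We need two standard facts.

First, descent gives a bijection $s\mapsto\s_s$ from splittings of $H$ to isomorphism classes of spin$^c$-structures on $X/H$ pulling back to $\s$. Invariant fields on $X$ are the same as fields on $X/H$, so $f_s$ is the monopole map of $(X/H,\s_s)$ and $D_s$ is its Dirac index \cite[Propositions 3.1, 3.2 and Theorem 3.3]{szy}.

Second, the ordinary Seiberg--Witten invariant is given by \eqref{equ:def} for the trivial group \cite[Theorem 1.1]{bk}. Thus if $x\in H^2_{S^1}(pt;\Z)$ is the Euler class of the weight one representation and $d(X/H,\s_s)=2j\ge0$, then
\begin{equation}\label{equ:ord}
SW(X/H,\s_s)=\int_{M_s}\alpha_{f_s}\,x^j .
\end{equation}

Set $m=d-l|G|=d(X,\s)/2\ge0$. The next lemma provides the representation by which we cut down.

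\begin{lemma}\label{lem:F}
There is a complex representation $F$ of $G_\s$, of weight one under $S^1$, such that for every subgroup $H$ and every splitting $s$ of $H$,
\[
s^*V\cong s^*(V'\oplus C\oplus F),\qquad 2\dim_\C F_s=d(X/H,\s_s).
\]
\end{lemma}

\begin{proof}
The index is multiplicative under coverings, so $\dim_\C D_s=d/|H|$ and $d(X/H,\s_s)=2m/|H|$. If $H$ is cyclic, the $D_s$ are the weight spaces of $D$ with respect to any one splitting. They have equal dimensions, so $D$ restricts to a multiple of the regular representation of $H$. Hence the character of $D$ vanishes outside $S^1$.

Let $R$ be induced from the weight one representation of the central subgroup $S^1\subseteq G_\s$. It has dimension $|G|$, and its character also vanishes outside $S^1$. So the virtual representation $F=D-lR$ has rank $m$ and character supported on $S^1$. By orthogonality, an irreducible representation $\rho$ of weight one occurs in $F$ with multiplicity $m\dim\rho/|G|\ge0$. Thus $F$ is an actual representation. Comparing characters gives $s^*R\cong\C[G]|_H$ and $\dim_\C F_s=m/|H|$. Both claims follow.
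\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Regard $\R\times M=\C\times U\times\PP(V)$ as a complex $G$-manifold, and let $\Omega$ be the open subset on which $f\ne\infty$. Let $E$ be the complex bundle associated to
\[
C\oplus V'\oplus U\oplus F=\R\oplus(V'\oplus U\oplus H^+)\oplus F.
\]
If $r$ is the coordinate on the new factor $\R$, then $\sigma=(r,f-\phi,0)$ is an invariant section of $E$ over $\Omega$. Its zero set $\{0\}\times f^{-1}(\phi)/S^1$ is compact.

A point $z\in\Omega$ lies over a line $L\subseteq V_s$, for a splitting $s$ of $G_z$. As $s(G_z)$ acts trivially on $L$, Lemma \ref{lem:F} gives
\[
T_z\Omega=\C\oplus U\oplus\mathrm{Hom}(L,V/L)\cong s^*(V\oplus U)\cong s^*(C\oplus V'\oplus U\oplus F)\cong E_z .
\]
So \eqref{equ:iso} holds.

The fixed set $\Omega^H$ is the disjoint union of the sets $\Omega\cap(\R\times M_s)$, over the splittings $s$ of $H$. On such a set $\sigma^H=(r,f_s-\phi,0)$, where the last entry is the zero section of $\underline{F_s}$. Its Euler number there is
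\[
\int_{M_s}\alpha_{f_s}\,e(F_s)=\int_{M_s}\alpha_{f_s}\,x^{\dim_\C F_s}=SW(X/H,\s_s),
\]
by Lemma \ref{lem:F} and \eqref{equ:ord}. Hence $\nu(H)=sw(H)$ for every $H$, and Proposition \ref{prop:count} completes the proof.
\end{proof}

\subsection{The Burnside ring}

\begin{proof}[Proof of Proposition \ref{prop:burn}]
We have just seen that $sw=\nu$. In the notation of the proof of Proposition \ref{prop:count}, choose a point $z$ in each orbit of $Z$, and let $Y$ be the disjoint union of the spaces $G\times_{G_z}S(T^-)$. By \eqref{equ:sign}, $\epsilon(z,H)$ is one minus the Euler characteristic of the sphere $S(T^-)^H$. So $\nu(H)$ is $|Z^H|$ minus the Euler characteristic of $Y^H$.

Triangulate each $S(T^-)$ as the barycentric subdivision of the boundary of an invariant convex polytope. Then $Y^H$ consists of the simplices preserved by $H$. We may thus take $P$ to be the union of $Z$ and the set of odd-dimensional simplices of $Y$, and $Q$ to be the set of even-dimensional simplices.

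Finally, by M\"obius inversion, $\sum_H\mu(1,H)|P^H|$ counts the points of $P$ with trivial stabiliser. It is therefore divisible by $|G|$, and the same holds for $Q$.
\end{proof}

\end{document}
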